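\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of sublinear variance in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Damron, Hanson and Sosoe \cite{DHS} that the passage time from $0$ to $x$ in first-passage percolation on $\Z^d$, $d\ge2$, has variance at most $C\|x\|/\log\|x\|$ for general edge-weight distributions. Its only inputs are Bonami's inequality and Kesten's estimate on long paths with small passage time. The argument also weakens the moment assumption from $2+\log$ moments to a finite second moment.
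\end{abstract}

\section{Introduction}

\subsection{Background}
Attach independent nonnegative weights $t_e$, with common distribution $\mu$, to the nearest-neighbor edges $e\in\mathcal{E}^d$ of $\Z^d$. The passage time of a path $\pi$ and the passage time between two vertices are
\[
\tau(\pi)=\sum_{e\in\pi}t_e\ ,\qquad \tau(y,z)=\inf_{\pi:y\to z}\tau(\pi)\ .
\]
The book \cite{ADH} surveys the model. Our subject is the variance of $\tau(0,x)$ in dimensions $d\ge2$.

H. Kesten \cite{kestenspeed} bounded this variance by $C\|x\|_1$, assuming a finite second moment and not too many zero weights. I. Benjamini, G. Kalai and O. Schramm \cite{BKS} gained a factor $\log\|x\|_1$ for weights uniform on two positive values, by combining an averaging trick with a hypercontractive inequality of M. Talagrand \cite{talagrand}. M. Bena\"im and R. Rossignol \cite{BR} obtained the same gain for a class of continuous distributions. M. Damron, J. Hanson and P. Sosoe \cite{DHS} then removed all regularity conditions, keeping only Kesten's assumption on zero weights and
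\begin{equation}\label{eq: 2log}
\E\, t_e^2(\log t_e)_+<\infty\ .
\end{equation}
They encode each weight by a sequence of fair bits and use the entropy method, a detailed analysis of discrete derivatives, and greedy lattice animals. Parts of that proof were streamlined in \cite{DHS2}, and there are expositions in \cite[Section~3.2]{ADH} and \cite{sosoe}. Power improvements have recently been obtained for rotationally invariant models \cite{BSS,AB}. On the lattice, to our knowledge, they are available only under unverified hypotheses on the limit shape; see the introduction of \cite{AB}.

\subsection{Main result}
Let $p_c(d)$ denote the threshold for bond percolation on $\Z^d$. Our assumptions are
\begin{equation}\label{eq: moment}
\E\, t_e^2<\infty\ ,
\end{equation}
\begin{equation}\label{eq: zero}
\mu(\{0\})<p_c(d)\ .
\end{equation}

\begin{thm}\label{thm: main}
Let $d\ge2$, and suppose that the distribution $\mu$ on $[0,\infty)$ satisfies \eqref{eq: moment} and \eqref{eq: zero}. Then for some $C=C(\mu,d)$,
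\[
\Var\tau(0,x)\le C\frac{\|x\|_1}{\log\|x\|_1}\quad\text{whenever }\|x\|_1\ge2\ .
\]
\end{thm}

\begin{remark}
Since \eqref{eq: 2log} implies \eqref{eq: moment}, this contains \cite[Theorem~1.1]{DHS}. A remark in that paper suggests that \eqref{eq: 2log} can be relaxed. We have not found the statement under \eqref{eq: moment} in the literature, and we do not claim that \eqref{eq: moment} is optimal.
\end{remark}

The framework of the proof is not new. Averaging and hypercontractivity come from \cite{BKS}, and the spatial form of the average from K. Alexander and N. Zygouras \cite{AZ} and S. Sodin \cite{sodin}. From \cite{DHS,DHS2} we take the Bernoulli encoding, the use of a critical value for each edge-weight, and the plan of summing a logarithmic penalty along a geodesic. Telescoping over the binary digits of a monotone function appears in \cite{DHS} and goes back to \cite{BKKKL}; see also \cite{keller}. Local bypasses have been used to bound derivatives of the chemical distance, for example in \cite{CN}.

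What is new is Proposition~\ref{prop: bit}. It estimates the effect of a single bit by one formula, valid for every bit and for both of the norms that we need, and it is proved by bounding one integral in two ways. It replaces the case analysis of \cite[Section~6.2.2]{DHS} and the separate $L^1$ estimate of \cite[Proposition~5.3]{DHS}, and it is also what removes the logarithm from \eqref{eq: 2log}. The rest of the proof uses no martingales, entropy, Harris--FKG inequality or theory of lattice animals.

\subsection{Outline of the paper}
Section~\ref{sec: hyper} derives a variance inequality on the discrete cube. Section~\ref{sec: geodesic} contains three elementary estimates on a geodesic. In Section~\ref{sec: derivatives} we bound the discrete derivatives of the passage time and prove Theorem~\ref{thm: main}.

\subsection{Notation and preliminary results}
We assume \eqref{eq: moment} and \eqref{eq: zero} from now on, fix $x$, and write
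\[
n=\|x\|_1\ge2\ ,\qquad T=\tau(0,x)\ .
\]
All constants depend only on $\mu$ and $d$, and an unnumbered $C$ may change from line to line. Paths are finite and self-avoiding; by loop erasure, this restriction does not change $\tau(y,z)$. The number of edges of $\pi$ is $\#\pi$, and a geodesic is a path attaining the infimum that defines $\tau(y,z)$. Comparison with a fixed path of $\|y-z\|_1$ edges gives
\begin{equation}\label{eq: L2}
\|\tau(y,z)\|_2\le\|y-z\|_1\,\|t_e\|_2\ .
\end{equation}

The one fact about percolation that we quote is \cite[Proposition~5.8]{kesten}.

\begin{thm}[Kesten]\label{thm: kesten}
Under \eqref{eq: zero}, there are $a,\mathbf{C}_1,\mathbf{C}_2>0$ such that for every integer $\ell\ge1$,
\[
\Prob\big(\text{some path $\pi$ starting at $0$ has $\#\pi\ge\ell$ and $\tau(\pi)<a\ell$}\big)\le\mathbf{C}_1\exp(-\mathbf{C}_2\ell)\ .
\]
\end{thm}

\subsection{Proof sketch}
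\noindent{\bf The setup.} Write $t_e$ as a nondecreasing function of a uniform variable $U_e$, and regard $T$ as a function of the binary digits of all the $U_e$. Hypercontractivity gives the theorem if the influences of the digits add up to $O(n)$ and each of them is polynomially small.

\medskip\noindent{\bf Step 1.} One digit. Fix all weights except $t_e$, and let $u$ be the conditional probability that every geodesic uses $e$. The $j$-th digit of $U_e$ has influence at most $Cu$. Its influence is also at most $2^{-j}Z_e^2$, where $Z_e$ bounds the time needed to bypass $e$ along three sides of a unit square.

\medskip\noindent{\bf Step 2.} All digits. Summing the smaller of the two bounds over $j$ charges $\log(Z_e^2/U_e)$ to each edge $e$ of a geodesic. A first moment bound over all paths shows that the expected total is $O(n)$.

\medskip\noindent{\bf Step 3.} Averaging. A geodesic visits only a small fraction of a large square. So averaging $T$ over a square of translations makes each influence small.

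\section{Hypercontractivity}\label{sec: hyper}
Let $I$ be countable, and give $\{0,1\}^I$ the uniform product measure. The functions $\chi_S(\omega)=\prod_{i\in S}(-1)^{\omega_i}$, for finite $S\subset I$, form an orthonormal basis of $L^2$. Write $\hat f(S)=\E f\chi_S$. We use the following case of the hypercontractive inequality \cite{bonami}; see also \cite[Chapter~9]{odonnell}.

\begin{thm}[Bonami]\label{thm: bonami}
Every $f\in L^2(\{0,1\}^I)$ satisfies $\sum_S2^{-\#S}\hat f(S)^2\le\|f\|_{3/2}^2$.
\end{thm}

This is usually stated for finite $I$. The countable case follows by conditioning on finitely many coordinates, which does not increase the right side.

Let $\omega^i$ be $\omega$ with its $i$-th bit flipped, and define
\[
\Delta_if(\omega)=\frac{f(\omega)-f(\omega^i)}{2}\ ,\quad\text{so that}\quad\Delta_if=\sum_{S\ni i}\hat f(S)\chi_S\ .
\]
The next lemma is the argument of J. Kahn, G. Kalai and N. Linial \cite{KKL}.

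\begin{lma}\label{lem: KKL}
Let $f\in L^2(\{0,1\}^I)$. Suppose that $\sum_i\E|\Delta_if|^p\le L$ for both $p=3/2$ and $p=2$, and that $\E|\Delta_if|^{3/2}\le\delta$ for all $i$. Then for every real $k>0$,
\[
\Var f\le L\left(\frac1k+2^k\delta^{1/3}\right)\ .
\]
\end{lma}
\begin{proof}
Every nonempty $S$ satisfies $1\le\#S\,(k^{-1}+2^{k-\#S})$, as one sees by separating $\#S\ge k$ from $\#S<k$. Multiply by $\hat f(S)^2$, sum over $S$, and apply Theorem~\ref{thm: bonami} to each $\Delta_if$:
\[
\Var f\le\sum_i\sum_{S\ni i}\left(\frac1k+2^{k-\#S}\right)\hat f(S)^2\le\frac1k\sum_i\|\Delta_if\|_2^2+2^k\sum_i\|\Delta_if\|_{3/2}^2\ .
\]
Finally, $\|\Delta_if\|_{3/2}^2=(\E|\Delta_if|^{3/2})^{4/3}\le\delta^{1/3}\,\E|\Delta_if|^{3/2}$.
\end{proof}

\section{Estimates on a geodesic}\label{sec: geodesic}

\subsection{Length}
With $a$ from Theorem~\ref{thm: kesten}, let
\[
R_y=\sup\{\#\pi-\tau(\pi)/a:\pi\text{ is a path starting at }y\}\ .
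\]
The path with no edges shows that $R_y\ge0$. If $R_0>r\ge0$, then some path from $0$ has $\ell>r$ edges and passage time less than $a\ell$. Summing the bound of Theorem~\ref{thm: kesten} over $\ell>r$ shows that $R_0$ has an exponential tail. Thus $\E R_y^2=\E R_0^2<\infty$, and
\begin{equation}\label{eq: R}
\#\pi\le\tau(\pi)/a+R_y\quad\text{for every path $\pi$ starting at $y$}\ .
\end{equation}
In particular, almost surely only finitely many paths from $0$ have passage time at most $T+1$, so there is a geodesic from $0$ to $x$. Let $\gamma$ be the first one in some fixed enumeration of paths. By \eqref{eq: R} and \eqref{eq: L2},
\begin{equation}\label{eq: length}
\E\#\gamma\le\E T/a+\E R_0\le\mathbf{C}_3n\ .
\end{equation}

\subsection{Visits to a square}
For an integer $m\ge1$, set $Q_m=\{0,\ldots,m-1\}^2\times\{0\}^{d-2}$. The following is a crude form of \cite[Lemma~5.1]{DHS}. Any exponent less than $2$ would serve our purpose.

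\begin{lma}\label{lem: square}
There is $\mathbf{C}_4$ such that for every edge $e$ and every $m\ge1$,
\[
\sum_{z\in Q_m}\Prob(e-z\in\gamma)\le\mathbf{C}_4m^{3/2}\ .
\]
\end{lma}
\begin{proof}
Let $v$ be an endpoint of $e$, and let $N$ be the number of vertices of $\gamma$ in the square $V=v-Q_m$. The sum is at most $\E N$. If $N\ge1$, let $y$ and $y'$ be the first and last of these vertices. The part of $\gamma$ between them has at least $N-1$ edges and passage time $\tau(y,y')$. Since $y$ is joined to $y'$ by part of a row and part of a column of $V$, \eqref{eq: R} gives
\[
N\le1+\frac2a\max_\lambda\tau(\lambda)+\max_{w\in V}R_w\ ,
\]
where $\lambda$ runs over the $2m$ rows and columns of $V$, viewed as paths. Each has $\|\tau(\lambda)\|_2\le m\|t_e\|_2$. Applying $\E\max_iY_i\le(\sum_i\E Y_i^2)^{1/2}$ to both maxima, we get
\[
\E N\le1+\frac2a(2m)^{1/2}m\|t_e\|_2+m\|R_0\|_2\le\mathbf{C}_4m^{3/2}\ .\qedhere
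\]
\end{proof}

\subsection{Sums of logarithms}
A standard first moment argument takes the place of the lattice animal estimates of \cite{DHS,DHS2}.

\begin{lma}\label{lem: logs}
Let $(X_e)$ be i.i.d.\ variables with values in $[1,\infty)$ and mean $M<\infty$, defined on the same space as the weights and possibly dependent on them. Then
\[
\E\sum_{e\in\gamma}\log X_e\le\mathbf{C}_3n\log(4dM)+2\ .
\]
\end{lma}
\begin{proof}
Let $W=\sum_\pi\prod_{e\in\pi}\frac{X_e}{4dM}$, the sum being over all paths starting at $0$. At most $(2d)^\ell$ of these have $\ell$ edges, so $\E W\le\sum_{\ell\ge0}2^{-\ell}=2$. One of the terms of $W$ corresponds to $\gamma$, and therefore
\[
\sum_{e\in\gamma}\log X_e\le\#\gamma\,\log(4dM)+\log W\ .
\]
Take expectations, using $\log W\le W$ and \eqref{eq: length}.
\end{proof}

\section{Sublinear variance for general distributions}\label{sec: derivatives}

\subsection{Bernoulli encoding}
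Let $\omega_{e,j}$, for $e\in\mathcal{E}^d$ and $j\ge1$, be independent fair bits. Put
\[
U_e=\sum_{j\ge1}2^{-j}\omega_{e,j}\ ,\qquad q(s)=\inf\{t\ge0:\mu([0,t])\ge s\}\quad(0<s<1)\ .
\]
The $U_e$ are independent and uniform on $(0,1)$, the function $q$ is nondecreasing, and $q(U_e)$ has distribution $\mu$. We may therefore take $t_e=q(U_e)$. Passage times are then almost everywhere defined functions on the cube of Section~\ref{sec: hyper}, with $I=\mathcal{E}^d\times\{1,2,\ldots\}$, and they lie in $L^2$ by \eqref{eq: L2}.

\subsection{Bound on discrete derivatives}
The aim of this subsection is the following pair of estimates.

\begin{thm}\label{thm: derivatives}
There is $\mathbf{C}_5$ such that for $1\le p\le2$,
\begin{align}
\E|\Delta_{e,j}T|^p&\le\mathbf{C}_5\,\Prob(e\in\gamma)\quad\text{for all }e,j\ ,\label{eq: each}\\
\sum_{e,j}\E|\Delta_{e,j}T|^p&\le\mathbf{C}_5\,n\ .\label{eq: total}
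\end{align}
\end{thm}

We first choose a bypass for each edge. Let $b_1,\ldots,b_d$ be the coordinate vectors, and set $b_{d+1}=b_1$. The endpoints of $e=\{v,v+b_i\}$ are joined by the three edges
\[
e^{(1)}=\{v,v+b_{i+1}\}\ ,\qquad e^{(2)}=e+b_{i+1}\ ,\qquad e^{(3)}=e^{(1)}+b_i\ .
\]
None of them is $e$, because $d\ge2$. Each map $e\mapsto e^{(r)}$ is injective, so for fixed $r$ the family $(t_{e^{(r)}})_{e\in\mathcal{E}^d}$ is i.i.d. Define
\[
Z_e=(1+t_{e^{(1)}})(1+t_{e^{(2)}})(1+t_{e^{(3)}})\ .
\]
This variable does not depend on $U_e$, and it is at least $1$ plus the passage time of the bypass.

\begin{prop}\label{prop: bit}
Let $\mathbf{C}_6=2(1+\E t_e^2)$. For every edge $e$, every $j\ge1$ and $1\le p\le2$,
\[
\E|\Delta_{e,j}T|^p\le\mathbf{C}_6\,\Prob\big(e\in\gamma,\ 2^jU_e\le Z_e^2\big)\ .
\]
\end{prop}
\begin{proof}
Fix the bits of all edges other than $e$, and write $\E_e$ and $\Prob_e$ for integration over the bits of $e$. Among paths from $0$ to $x$, let $A<\infty$ be the infimum of $\tau(\pi)$ over those that avoid $e$, and let $B$ be the infimum of $\tau(\pi)-t_e$ over those that use $e$. Neither depends on $t_e$. Replacing $e$ by its bypass and erasing loops shows that $D:=(A-B)_+\le Z_e$. Moreover,
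\[
T=\min\{A,B+t_e\}=\min\{A,B\}+g(U_e)\ ,\quad\text{where }g(s)=\min\{q(s),D\}\ .
\]
The function $g$ is nondecreasing, with $0\le g\le Z_e$. Set $h=2^{-j}$. When $\omega_{e,j}=0$ we have $U_e\le1-h$, and flipping this bit adds $h$ to $U_e$. The case $\omega_{e,j}=1$ contributes equally to $\E_e|\Delta_{e,j}T|^p$, so
\[
\E_e|\Delta_{e,j}T|^p\le2^{1-p}J\le J\ ,\quad\text{where }J=\int_0^{1-h}\big(g(s+h)-g(s)\big)^p\,\mathrm{d}s\ .
\]
We bound $J$ in two ways.

First, the increments of $g$ lie in $[0,Z_e]$, and $Z_e^{p-1}\le Z_e$. The integral then telescopes:
\begin{equation}\label{eq: first}
J\le Z_e\int_0^{1-h}\big(g(s+h)-g(s)\big)\,\mathrm{d}s=Z_e\left(\int_{1-h}^1g-\int_0^hg\right)\le hZ_e^2\ .
\end{equation}

Second, let $u=\Prob_e(t_e<D)$. By monotonicity, $q(s)<D$ for $s<u$ and $q(s)\ge D$ for $s>u$. Hence the integrand of $J$ vanishes for $s>u$. It is everywhere at most $\phi(s)=1+q(s+h)^2$. As $\phi$ is nondecreasing, its average over an initial segment of $(0,1-h)$ is at most its average over the whole interval. Using $h\le1/2$ and $\int_0^1q^2=\E t_e^2$, we obtain
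\begin{equation}\label{eq: second}
J\le\int_0^{\min\{u,1-h\}}\phi\le\frac{u}{1-h}\int_0^{1-h}\phi\le\mathbf{C}_6u\ .
\end{equation}

Since $U_e$ is uniform, \eqref{eq: first} and \eqref{eq: second} combine to give
\[
\E_e|\Delta_{e,j}T|^p\le\mathbf{C}_6\min\{u,hZ_e^2\}=\mathbf{C}_6\,\Prob_e\big(U_e<u,\ U_e\le hZ_e^2\big)\ .
\]
If $U_e<u$, then $t_e<D$, so $B+t_e<A$ and every geodesic from $0$ to $x$ uses $e$. In particular $e\in\gamma$. Integrating over the remaining bits finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: derivatives}]
Inequality \eqref{eq: each} is immediate from Proposition~\ref{prop: bit}. For \eqref{eq: total}, note that at most $\log_2(Z_e^2/U_e)$ integers $j\ge1$ satisfy $2^jU_e\le Z_e^2$. Therefore
\begin{align*}
\sum_{e,j}\E|\Delta_{e,j}T|^p&\le\mathbf{C}_6\,\E\sum_{e\in\gamma}\log_2\frac{Z_e^2}{U_e}\\
&=\frac{2\mathbf{C}_6}{\log2}\,\E\sum_{e\in\gamma}\left[\log U_e^{-1/2}+\sum_{r=1}^3\log(1+t_{e^{(r)}})\right]\ .
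\end{align*}
Each of the four families $(U_e^{-1/2})_e$ and $(1+t_{e^{(r)}})_e$, $r=1,2,3$, is i.i.d., at least $1$, and of finite mean. Four applications of Lemma~\ref{lem: logs} bound the right side by $Cn$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}
Take $m=\lceil n^{1/4}\rceil$ and
\[
F=\frac1{m^2}\sum_{z\in Q_m}\tau(z,z+x)\ .
\]
The triangle inequality gives $|\tau(z,z+x)-T|\le\tau(0,z)+\tau(x,x+z)$. By \eqref{eq: L2}, it follows that $\|F-T\|_2\le4m\|t_e\|_2$, and so
\begin{equation}\label{eq: approx}
\Var T\le2\Var F+Cn^{1/2}\ .
\end{equation}
By translation invariance, $\Delta_{e,j}\tau(z,z+x)$ has the same distribution as $\Delta_{e-z,j}T$. Convexity then gives, for $1\le p\le2$,
\[
\E|\Delta_{e,j}F|^p\le\frac1{m^2}\sum_{z\in Q_m}\E|\Delta_{e-z,j}T|^p\ .
\]
By \eqref{eq: total}, the sum of the right side over $e$ and $j$ is at most $\mathbf{C}_5n$. By \eqref{eq: each} and Lemma~\ref{lem: square}, the right side itself is at most $\mathbf{C}_4\mathbf{C}_5m^{-1/2}$. We can thus apply Lemma~\ref{lem: KKL} to $F$ with $L=\mathbf{C}_5n$, $\delta=\mathbf{C}_4\mathbf{C}_5n^{-1/8}$ and $k=\frac1{48}\log_2n$, obtaining
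\[
\Var F\le\mathbf{C}_5n\left(\frac{48}{\log_2n}+Cn^{1/48}\,n^{-1/24}\right)\le\frac{Cn}{\log n}\ .
\]
Together with \eqref{eq: approx}, this proves the theorem.\qed

\end{document}
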